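\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hol}{Hol}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}

\title{Singular parts of derivatives of conformal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which singular measures occur in the derivatives of conformal maps. We prove that a positive singular measure $\mu$ is mutually absolutely continuous with the singular measure of a non-Smirnov domain if and only if a truncated area integral of its Poisson extension is finite $\mu$-a.e. The same integral characterizes the singular parts of Zygmund measures. For maps onto quasidisks with derivative in the Nevanlinna class, we give a necessary and sufficient condition on the measure itself.
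\end{abstract}

\section{Introduction}

A conformal map $f$ of the unit disk $\D$ has no critical points, but its derivative may have a singular factor. If $f'$ lies in the Nevanlinna class $\mathcal N$, then
$$
f' = S_\mu O, \qquad S_\mu(z) = \exp\biggl(-\int_{\partial\D}\frac{\xi+z}{\xi-z}\,d\mu(\xi)\biggr),
$$
where $O$ is outer and $\mu=\sigma(f')$ is a real singular measure. If $f(\D)$ is bounded by a rectifiable Jordan curve, then $f'\in H^1$ and $\sigma(f')\ge0$. Such a domain is called a {\em Smirnov domain} when $\sigma(f')=0$. The subject of this paper is the range of the map $f\mapsto\sigma(f')$. Whenever we write $\sigma(f')$, it is understood that $f'\in\mathcal N$.

\subsection{A motivating example}

Take positive integers $\lambda_{n+1}\ge4\lambda_n$ and $c>0$, and form the Riesz product
\begin{equation}
\label{eq:riesz}
\mu_c=\prod_{n\ge1}(1+a_n\cos\lambda_nx)\,dm, \qquad a_n=\min\bigl(1/2,\ c/\sqrt n\bigr),
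\end{equation}
where $m$ is normalized Lebesgue measure. All these measures are singular. No power of $S_{\mu_c}$ with non-zero exponent is the derivative of a conformal map, as it violates Koebe's distortion theorem near the point $1$. Can an outer factor repair this?

The answer depends on $c$. If $c<\sqrt2$, then every real multiple of $\mu_c$ is $\sigma(f')$ for some conformal map onto a quasidisk. If $c>\sqrt2$, then $\mu_c\perp\sigma(f')$ for every conformal map. The threshold does not depend on the frequencies, although by spreading them out one can make the densities $\mu_c(I)/|I|$ grow as slowly as one likes. We derive these facts from our main results in Appendix \ref{sec:riesz}.

\subsection{Singular factors of derivatives}

\paragraph*{Inner functions.} For inner functions $F$ with $F'\in\mathcal N$, Ivrii \cite{ivrii} proved that the measures $\sigma(F')$ are exactly the positive measures carried by countable unions of Beurling--Carleson sets; see \cite{ivrii2} for the continuation of this programme. Ivrii and Kreitner \cite{IK} described the behaviour of $F$ at $\sigma(F')$-typical points. Their argument also involves $\sigma(\varphi')$, where $\varphi$ is the Riemann map of a component of $F^{-1}(V)$ and $V\Subset\D$ is a smooth Jordan domain. They showed that this measure vanishes. Like them, we work at points which are typical for the singular measure.

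\paragraph*{Conformal maps.} The first non-Smirnov domain was found by Keldysh and Lavrentiev \cite{KL} in 1937. A real measure $\nu$ is a {\em Zygmund measure} if $|\nu(I)-\nu(I')|\le C|I|$ for all adjacent arcs of equal length. Duren, Shapiro and Shields \cite{DSS} proved:

\begin{theoremA}
Let $\nu$ be a real measure on $\partial\D$. There is a $t>0$ for which $S_{t\nu}$ is the derivative of a conformal map if and only if $\nu$ is a Zygmund measure.
\end{theoremA}

Positive singular Zygmund measures were constructed in \cite{piranian,kahane,AAN}, and Makarov \cite{makarov} determined how concentrated they can be. For more on non-Smirnov domains, see \cite{duren,JS}. Theorem A tests the whole derivative, in which the singular and outer factors may cancel each other's oscillations. It does not tell us which singular factors occur, and to our knowledge no description of them was available.

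\subsection{A truncated area integral}

We write $P_\tau$ for the Poisson extension of a measure or function $\tau$, and
$$
Dv=(1-|z|^2)|\nabla v|, \qquad d\Lambda=\frac{dA}{(1-|z|^2)^2}.
$$
Let $\mu\ne0$ be a real singular measure and $u=P_{|\mu|}$. For $\xi\in\partial\D$, let $\beta_\mu(\xi)\in[0,\infty]$ be the infimum of all $t\ge0$ such that
\begin{equation}
\label{eq:beta}
\int_{\Gamma}\frac{(Du-t)_+^2}{u^2}\,d\Lambda<\infty
\end{equation}
for every Stolz angle $\Gamma$ with vertex $\xi$. When $t=0$, this is Lusin's area integral of $\log u$. The truncation discards the oscillation that a conformal map can afford.

\begin{theorem}
\label{thm:smirnov}
For a positive singular measure $\mu\neq0$, the following are equivalent:

{\em (a)} $\mu$ and $\sigma(f')$ are mutually absolutely continuous for some conformal map $f$ onto a domain bounded by a rectifiable Jordan curve.

{\em (b)} $\mu\ll|\sigma(f')|$ for some conformal map $f$.

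{\em (c)} $\mu\ll|\nu|$ for some Zygmund measure $\nu$.

{\em (d)} $\beta_\mu(\xi)<\infty$ for $\mu$-a.e.~$\xi$.
\end{theorem}

The measure itself is governed by $\|\beta_\mu\|_\infty$, the essential supremum with respect to $|\mu|$. All quasidisks in this paper are bounded.

\begin{theorem}
\label{thm:beta}
Let $\mu\ne0$ be a real singular measure.

{\em (i)} If $\mu=\sigma(f')$ for a conformal map $f$, then $\|\beta_\mu\|_\infty\le6$.

{\em (ii)} If $\|\beta_\mu\|_\infty<1$, then $\mu=\sigma(f')$ for a conformal map onto a quasidisk.

{\em (iii)} $\mu$ is the singular part of a Zygmund measure if and only if $\|\beta_\mu\|_\infty<\infty$.
\end{theorem}

The Zygmund condition is a cancellation property, which is destroyed by multiplying the measure by a rough function. For singular parts, the situation is different:

\begin{corollary}
\label{cor:ideal}
Let $c$ be a bounded real Borel function. If $\mu$ is the singular part of a Zygmund measure, then so is $c\mu$. If $\mu=\sigma(f')$ for a conformal map and $\sup|c|<1/6$, then $c\mu$ is also of this form.
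\end{corollary}

\subsection{Quasidisks}

For quasidisks, we can close the gap between the constants $1$ and $6$. We call a Borel set $E\subset\D$ {\em negligible} for $\mu$ if
\begin{equation}
\label{eq:negligible}
\int_{E\cap\Gamma}\frac{1+(Du)^2}{u^2}\,d\Lambda<\infty
\end{equation}
for every Stolz angle $\Gamma$ at $|\mu|$-a.e.~point. A quasiconformal map is {\em $k$-quasiconformal} if its Beltrami coefficient is bounded by $k<1$. Let $B(z,R)$ be the hyperbolic ball. For a locally univalent function $g$ on $\D$, let $E_{k,R}(g)$ be the set of points $z$ for which $g|_{B(z,R)}$ does not extend to a $k$-quasiconformal homeomorphism of $\C$. Let $E_{1,R}(g)$ be the set where $g|_{B(z,R)}$ is not injective. These sets are open.

\begin{theorem}
\label{thm:quasidisk}
Let $\mu\ne0$ be a real singular measure and $g$ be a primitive of $S_\mu$. There is a conformal map $f$ onto a quasidisk with $\sigma(f')=\mu$ if and only if, for some $k<1$, the sets $E_{k,R}(g)$ are negligible for all $R>0$. If $\mu=\sigma(f')$ for an arbitrary conformal map, then the same condition holds with $k=1$.
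\end{theorem}

The proof shows that it is enough to test one radius $R=R(k)$. We do not decide the borderline case, in which the condition holds only for $k=1$.

Rectifiability can be had at the cost of an arbitrarily small part of the mass:

\begin{theorem}
\label{thm:rectifiable}
Suppose that $f$ maps $\D$ conformally onto a quasidisk and $\mu=\sigma(f')\ge0$. For any $\delta>0$, there are a compact set $K$ with $\mu(\partial\D\setminus K)<\delta$ and a conformal map $f_K$ onto a quasidisk such that $f_K'\in H^\infty$ and $\sigma(f_K')=\mu|_K$.
\end{theorem}

Some loss is unavoidable here, as is the change of density in Theorem \ref{thm:smirnov}(a), even when $\beta_\mu=0$ a.e. See the remark at the end of Section \ref{sec:rectifiable}.

\paragraph*{Related ideas.} The area integral of $\log u$ was studied by Gonz\'alez and Nicolau \cite{GN}. Condition (\ref{eq:beta}) is suggested by the martingale criterion for absolute continuity of Kabanov, Liptser and Shiryaev \cite{KLS}. Splitting a gradient according to its size inside a reproducing formula goes back to Jones' description of the closure of BMOA in the Bloch space, see \cite{GZ,NS}. In that setting, the large part of the gradient is summable. In ours, it is only square summable with the weight $1/u$. The main step of the paper, Lemma \ref{correction}, shows that an outer function can still absorb it.

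\section{Background on conformal maps}

We write points of the disk as $z=e^{ix-y}$, so that $y=\log(1/|z|)$, and use the Stolz angles
$$
\Gamma_\alpha(\xi)=\{\xi e^{ix-y}: 0<y<1,\ |x|\le\alpha y\}.
$$
All measures on the circle are finite and real. They satisfy $DP_\tau\le2P_{|\tau|}$. A harmonic function $v$ is a {\em Bloch function} if $\|v\|_\B=\sup Dv<\infty$. By a theorem of Zygmund, $P_\nu$ is a Bloch function if and only if $\nu$ is a Zygmund measure, see \cite{DSS}.

Let $\QQ_k$ be the class of $k$-quasiconformal homeomorphisms of $\C$ which are conformal in $\D$. The conformal maps onto quasidisks are the restrictions of the maps in $\bigcup_{k<1}\QQ_k$. For the standard facts on quasiconformal maps and holomorphic motions, we refer to \cite{AIM}. Note that $D\log|f'|=(1-|z|^2)|f''/f'|$. We use three classical theorems:

\begin{enumerate}
\item (Koebe) If $f$ is conformal in $\D$, then $\|\log|f'|\|_\B\le6$.
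\item (Becker \cite{becker}) If $\|\log|f'|\|_\B\le k<1$, then $f$ extends to a map in $\QQ_k$.
\item (Martio--Sarvas \cite{MS}) There is an $\eps_0(k)>0$ such that if $\Omega=f(\D)$ with $f\in\QQ_k$, then any locally univalent $\psi$ on $\Omega$ with $\dist(\cdot,\partial\Omega)\,|\psi''/\psi'|\le\eps_0(k)$ is injective.
\end{enumerate}

\begin{lemma}
\label{stability}
Let $f$ be conformal and $g$ be locally univalent in $\D$. Set $b=\log|g'/f'|$.

{\em (i)} If $f\in\QQ_k$ and $\|b\|_\B<\eps_0(k)$, then $g$ maps $\D$ conformally onto a quasidisk.

{\em (ii)} For any $R>0$ and $0<s<1$, there is an $\eps=\eps(R,s)>0$ such that if $Db\le\eps$ on $B(z,R)$, then $g=\psi\circ f$ on this ball for some $s$-quasiconformal homeomorphism $\psi$ of $\C$.
\end{lemma}

\begin{proof}
(i) Let $\Omega=f(\D)$ and $\psi=g\circ f^{-1}$. Since $\dist(f(a),\partial\Omega)\le(1-|a|^2)|f'(a)|$, we have
$$
\dist(\cdot,\partial\Omega)\,|\psi''/\psi'|\le (Db)\circ f^{-1}\le s\,\eps_0(k)
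$$
for some $0<s<1$. Fix $w_0\in\Omega$. The maps $w\mapsto w_0+\int_{w_0}^w(\psi'/\psi'(w_0))^{\lambda/s}$ are injective for $|\lambda|<1$, so they form a holomorphic motion of $\Omega$. By S\l odkowski's theorem, the motion extends to $\C$. Taking $\lambda=s$ gives an $s$-quasiconformal extension of $\psi$.

(ii) If $\phi(z)=z+\dots$ is conformal in $\D$, the motion $\phi(\lambda z)/\lambda$ shows that $\phi(rz)$ extends to a map in $\QQ_r$. Hence $f(B(z,R))$ is the image of $\D$ under a map in $\QQ_r$ with $r=r(R)$. We repeat the proof of (i) with this domain as $\Omega$.
\end{proof}

\section{Quotients of harmonic functions}

In Sections 3--5, $\mu\ne0$ is a real singular measure and $u=P_{|\mu|}$. We write $e\in L^2(\xi)$ if $\int_\Gamma e^2d\Lambda<\infty$ for every Stolz angle $\Gamma$ at $\xi$.

If $h$ and $U>0$ are harmonic and $|h|\le U$, then $\Delta(h^2/U)=2U|\nabla(h/U)|^2$ and $0\le h^2/U\le U$. Green's formula gives
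\begin{equation}
\label{eq:quotient-energy}
\int_\D U\,|\nabla(h/U)|^2\,y\,dA\le\pi U(0).
\end{equation}

\begin{lemma}
\label{quotient}
Let $\tau$ be a measure, $h=P_\tau$, and let $c$ be the density of the part of $\tau$ which is absolutely continuous with respect to $|\mu|$. At $|\mu|$-a.e.~$\xi$, we have $u\to\infty$ and $h/u\to c(\xi)$ non-tangentially, and $D(h/u)\in L^2(\xi)$.
\end{lemma}

\begin{proof}
The limits are given by the relative Fatou theorem \cite{doob}; we recall the argument. At $|\mu|$-a.e.~$\xi$, both $|I|$ and the variation of $\tau-c(\xi)|\mu|$ on $I$ are $o(|\mu|(I))$ for small arcs $I$ centered at $\xi$. The Poisson kernel at $r\xi$ is a positive combination of indicators of centered arcs. This gives the radial statements, and Harnack's inequality extends them to Stolz angles.

Let $U=u+P_{|\tau|}$, and let $q$ be either $h/U$ or $u/U$. Since $|\mu|\{\xi:z\in\Gamma_\alpha(\xi)\}\le C_\alpha\, y\,u(z)$, Fubini's theorem and (\ref{eq:quotient-energy}) show that
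$$
\int_{\partial\D}\int_{\Gamma_\alpha(\xi)}|\nabla q|^2\,dA\,d|\mu|(\xi)<\infty.
$$
Thus $Dq\in L^2(\xi)$ a.e. As $u/U\to1/(1+|c(\xi)|)>0$, the claim follows from the quotient rule.
\end{proof}

From $\nabla h=(h/u)\nabla u+u\nabla(h/u)$, we get
\begin{equation}
\label{eq:product-rule}
\bigl|\,Dh-|h/u|\,Du\,\bigr|\le u\,D(h/u).
\end{equation}

\begin{corollary}
\label{transfer}
In the notation of Lemma \ref{quotient}, the following hold at $|\mu|$-a.e.~$\xi$:

{\em (i)} If $\beta_\mu(\xi)<\infty$ and $t>|c(\xi)|\beta_\mu(\xi)$, then $(Dh-t)_+/u\in L^2(\xi)$.

{\em (ii)} If $c(\xi)\ne0$, $t\ge0$ and $(Dh-t)_+/u\in L^2(\xi)$, then $|c(\xi)|\beta_\mu(\xi)\le t$.

{\em (iii)} If $\tau=c|\mu|$ and $c(\xi)\ne0$, then $\beta_\tau(\xi)=|c(\xi)|\beta_\mu(\xi)$.
\end{corollary}

\begin{proof}
We use (\ref{eq:product-rule}) near the vertex of a Stolz angle. If $s\ge0$ and $|c(\xi)|s<t$, then
$$
(Dh-t)_+\le|h/u|(Du-s)_++uD(h/u),
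$$
which gives (i). If $|c(\xi)|s>t$, then
$$
|h/u|(Du-s)_+\le(Dh-t)_++uD(h/u),
$$
which gives (ii). For (iii), apply (i) and (ii) to $|\tau|$ and use that $P_{|\tau|}\asymp u$ in Stolz angles at $\xi$.
\end{proof}

\begin{lemma}
\label{thickening}
In the same notation, suppose that $\beta_\mu<\infty$ and $|c|\beta_\mu<t$ hold $|\mu|$-a.e. Then for every $R>0$, the set $E=\{z:\sup_{B(z,R)}Dh>t\}$ is negligible.
\end{lemma}

\begin{proof}
At a typical $\xi$, choose $s<t$ with $(Dh-s)_+/u\in L^2(\xi)$. Suppose that $Dh(a)>t$. Since $|\nabla h|$ is subharmonic, the mean of $Dh$ over the Euclidean disk of radius $\eta(1-|a|)$ about $a$ exceeds $(s+t)/2$ when $\eta=\eta(s,t)$ is small. Therefore,
$$
1_E(z)\le C\int_{B(z,R+1)}(Dh-s)_+^2\,d\Lambda.
$$
We divide by $u(z)^2$ and integrate over a Stolz angle $\Gamma$. Outside a compact set, the $(R+1)$-neighbourhood of $\Gamma$ lies in a wider Stolz angle. By Harnack's inequality and Fubini's theorem, $1_E/u\in L^2(\xi)$. Finally, $Du\le s'+(Du-s')_+$ with $s'>\beta_\mu(\xi)$ shows that $1_E\,Du/u\in L^2(\xi)$.
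\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:beta} and \ref{thm:quasidisk}: Necessity]
If $P_\nu$ is a Bloch function and $\nu$ has singular part $\mu$, then Corollary \ref{transfer}(ii) with $\tau=\nu$ and $c=\pm1$ gives $\|\beta_\mu\|_\infty\le\|P_\nu\|_\B$. This proves part (i) of Theorem \ref{thm:beta} and the ``only if'' in part (iii).

Suppose that $\sigma(f')=\mu$ and $g'=S_\mu$. Then $h=\log|g'/f'|$ is the Poisson extension of an $L^1$ function, so its density $c$ vanishes $|\mu|$-a.e. By Lemma \ref{thickening}, the set $\{z:\sup_{B(z,R)}Dh>\eps\}$ is negligible for all $R,\eps>0$. By Lemma \ref{stability}(ii), it contains $E_{1,R}(g)$ when $\eps$ is small. If $f\in\QQ_{k_0}$ and $k_0<k<1$, then for small $\eps$ it also contains $E_{k,R}(g)$.
\end{proof}

\section{Sawtooth regions}

In this section, we turn the pointwise condition (\ref{eq:negligible}) into global estimates on a region which sees all of $\mu$. For a half-open dyadic arc $I$ of length $|I|$, consider the box
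$$
Q_I=\{e^{ix-y}: e^{ix}\in\overline I,\ |I|\le y\le2|I|\}.
$$
Let $u_I$ be the value of $u$ at its center. Boundaries of unions of boxes are taken relative to $\D$, and $n$ denotes the outer normal.

\begin{lemma}
\label{sawtooth}
Suppose that $E$ is negligible and $Du$ is bounded on $\D\setminus E$. There is a locally finite union of boxes $W\subset\{|z|>1/2\}$ such that:

{\em (a)} $u\ge1$ on $W$ and $\int_{\partial W}u\,ds<\infty$.

{\em (b)} $\displaystyle\int_{W\cap E}\frac{1+(Du)^2}{u}\,\frac{dA}{y}<\infty$.

{\em (c)} If $\tau\in\{\mu,|\mu|\}$, $\Psi$ is smooth on $\overline\D$ and $V=\Psi P_\tau$, then
\begin{equation}
\label{eq:green}
\int_Wy\,\Delta V\,dA=2\pi\int_{\partial\D}\Psi\,d\tau+\int_{\partial W}(y\,\partial_nV-V\partial_ny)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
{\em Step 1.} We show that $\mu$ is flat at typical points. Let $t=\sup_{\D\setminus E}Du$. At $|\mu|$-a.e.~$\xi$, we have $u\to\infty$ non-tangentially, $1_EDu/u\in L^2(\xi)$ and $Du/u\le t/u+1_EDu/u$. Hence the integral of $(Du/u)^2d\Lambda$ over $B(\xi e^{-\ell},1)$ tends to $0$ with $\ell$. The positive harmonic functions
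$$
w\mapsto u(\xi e^{i\ell w})/u(\xi e^{-\ell})
$$
form a normal family on the upper half-plane $\HH$, and each of their limits as $\ell\to0$ has zero gradient near $i$. They therefore converge to $1$, and their boundary measures converge vaguely to Lebesgue measure on $\mathbb R$.

Together with Lemma \ref{quotient}, this shows that as the dyadic arc $I\ni\xi$ shrinks, $u_I\to\infty$ and
\begin{align}
\label{eq:flat1}
&\sup_{Q_I}\bigl(|P_\tau-s_\tau(\xi) u_I|+DP_\tau\bigr)=o(u_I), && \tau\in\{\mu,|\mu|\},\\
\label{eq:flat2}
&|\mu|(J)=(1+o(1))\,u_I\,m(J), && J\subset3I,\ |J|\ge|I|/6.
\end{align}
Here $s_\tau=d\tau/d|\mu|=\pm1$, and (\ref{eq:flat2}) is uniform in the arc $J$.

\medskip

{\em Step 2.} Let $X_N$ be the set of $\xi$ for which the integral (\ref{eq:negligible}) with $\Gamma=\Gamma_1(\xi)$ is at most $N$. By the dyadic density theorem, $|\mu|(I\cap X_N)/|\mu|(I)\to1$ at $|\mu|$-a.e.~point of $X_N$. Egorov's theorem gives disjoint compact sets $K_j\subset X_{N_j}$ whose union carries $\mu$, such that on each $K_j$ the sign $s_\mu$ is constant and all the above limits are uniform.

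For a small dyadic length $\ell_j\le2^{-j}$, let $\mathcal D_j$ be the collection of dyadic arcs of length at most $\ell_j$ which meet $K_j$. Put $W_j=\bigcup_{I\in\mathcal D_j}Q_I$, and let $K_j^*$ be the $3\ell_j$-neighbourhood of $K_j$ in the circle. We take $\ell_j$ so small that:

\begin{itemize}
\item $|z|>1/2$ and $u\ge1$ on $W_j$, and the relative errors in the above limits are at most $1/2$ for $I\in\mathcal D_j$;
\item $|\mu|(K_j^*)\le|\mu|(K_j)+2^{-j}$;
\item $10\ell_j<\dist(K_j,K_i)$ for all $i<j$.
\end{itemize}

The last condition makes the $W_j$ disjoint. As $Q_I\subset\Gamma_1(\xi)$ for $\xi\in I$, and $u_I|I|\lesssim|\mu|(I\cap X_{N_j})$ for $I\in\mathcal D_j$,
$$
\int_{W_j\cap E}\frac{1+(Du)^2}{u}\frac{dA}y\ \lesssim\ \sum_{I\in\mathcal D_j}|\mu|(I\cap X_{N_j})\int_{Q_I\cap E}\frac{1+(Du)^2}{u^2}\,d\Lambda\ \le\ N_j\|\mu\|.
$$
Decreasing $\ell_j$ further, we make the left side less than $2^{-j}$. Then $W=\bigcup W_j$ satisfies (b).

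\medskip

{\em Step 3.} The boundary of $W_j$ consists of edges and half-edges of boxes $Q_I$, $I\in\mathcal D_j$. Each box contributes $O(u_I|I|)$ to the integral in (a). The boxes with $|I|=\ell_j$ contribute $O(|\mu|(K_j^*))$ in total, by (\ref{eq:flat2}).

A smaller box contributes only if a child or a neighbour of $I$ misses $K_j$. In that case, $3I$ contains an arc of length $|I|/2$ which misses $K_j$. Let $J_I$ be its middle third. By (\ref{eq:flat2}), $u_I|I|\lesssim|\mu|(J_I)$. On $J_I$, the distance to $K_j$ lies between $|I|/6$ and $2|I|$, so the arcs $J_I\subset K_j^*$ have bounded overlap. Thus $\int_{\partial W_j}u\,ds\le C|\mu|(K_j^*)$ with an absolute constant. Summing over $j$ proves (a).

\medskip

{\em Step 4.} In (\ref{eq:green}), the integrands over $W$ and $\partial W$ are $O(u)$, so both integrals converge absolutely. It is therefore enough to prove the formula for $W_j$ and $\tau|_{K_j}$ in place of $W$ and $\tau$, with the same $V$. Apply Green's identity to the union of the boxes $Q_I$ with $I\in\mathcal D_j$, $|I|\ge\ell$. The boundary of this union consists of $\partial W_j\cap\{y>\ell\}$ and the edges at height $y=\ell$. These edges contribute
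$$
\sum_{I\in\mathcal D_j,\ |I|=\ell}\ \int_I(V-y\,\partial_yV)\big|_{y=\ell}\,dx\ =\ 2\pi s_\tau\sum_{I\in\mathcal D_j,\ |I|=\ell}\ \int_I\Psi\,d|\mu|+o(1),
$$
by (\ref{eq:flat1}) and (\ref{eq:flat2}). As $\ell\to0$, the union of these arcs decreases to $K_j$, and the right side tends to $2\pi\int_{K_j}\Psi\,d\tau$.
\end{proof}

\section{Outer corrections}

\subsection{A reproducing formula}

Let $p_a(z)=\re\frac{1+\overline az}{1-\overline az}$. For a vector field $Y$ on $\D$ with $\int|Y|\,y\,dA<\infty$, define the harmonic function
$$
\PP Y(a)=\frac1\pi\int_\D Y\cdot\nabla p_a\ y\,dA.
$$
We need four standard properties.

\begin{enumerate}
\item[(P1)] If $v$ is a Bloch function, then $\PP(\nabla v)=v-v(0)$. This is the Littlewood--Paley identity.

\item[(P2)] $\|\PP Y\|_\B\le C_0\sup\,(1-|z|^2)|Y|$ with an absolute constant $C_0$. Likewise, $a\mapsto\int Z\cdot\nabla p_a\,dA$ has Bloch seminorm $O(\|Z\|_\infty)$. Both follow from $|\nabla_a\nabla_zp_a|\lesssim|1-\overline az|^{-3}$.

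\item[(P3)] If $Y$ is locally bounded and $\int|Y|\,dA<\infty$, then $\PP Y=P_\varphi$ with $\varphi\in L^1(m)$. Indeed, as functions of $a$, the kernels $p_a(z)$ and $(1-|z|^2)\nabla p_a(z)$ are Poisson extensions of functions of $L^1$ norm at most $2$.

\item[(P4)] If $Y$ has compact support in $\D$, then $\PP Y$ is harmonic near $\overline\D$.
\end{enumerate}

For the rest of the section, $E$ and $W$ are as in Lemma \ref{sawtooth}.

\begin{lemma}
\label{reproduce}
$\PP(1_W\nabla P_\mu)=P_\mu+P_\varphi$ for some $\varphi\in L^1(m)$.
\end{lemma}

\begin{proof}
Take $\Psi=p_a$ and $\tau=\mu$ in (\ref{eq:green}). Since $\Delta V=2\nabla p_a\cdot\nabla P_\mu$, the difference $\PP(1_W\nabla P_\mu)(a)-P_\mu(a)$ equals
$$
\frac1{2\pi}\int_{\partial W}\Bigl\{p_a\cdot(y\,\partial_nP_\mu-P_\mu\partial_ny)+y\,\partial_np_a\cdot P_\mu\Bigr\}\,ds.
$$
The coefficients of the kernels $p_a$ and $y\,\partial_np_a$ are $O(u)$, so they are integrable over $\partial W$. We conclude as in (P3).
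\end{proof}

\subsection{Absorbing a square summable field}

\begin{lemma}
\label{correction}
Suppose that $Y$ vanishes outside $W$ and
$$
\|Y\|_u^2:=\int_W\frac{|Y|^2}{u}\,y\,dA<\infty.
$$
For any $\eps>0$, one can write $\PP Y=P_\varphi+b$ with $\varphi\in L^1(m)$ and $\|b\|_\B\le\eps$.
\end{lemma}

By the Cauchy--Schwarz inequality, $\int|Y|\,y\,dA<\infty$, so $\PP Y$ is defined. The constants in the proof depend on $\mu$, $E$ and $W$, but not on $Y$.

\begin{proof}
{\em Step 1.} For a real function $\Phi$ harmonic near $\overline\D$, set
$$
\|\Phi\|_*=\max_{\overline\D}|\Phi|+\int_\D|\nabla\Phi|\,dA.
$$
We claim that
\begin{equation}
\label{eq:key}
\mathcal E:=\int_Wu\,|\nabla\Phi|^2\,y\,dA\le C\|\Phi\|_*^2.
\end{equation}
Clearly $\mathcal E<\infty$. Assume that $\|\Phi\|_*=1$, so that $|\Phi|\le1$ and $D\Phi\le2$. Apply (\ref{eq:green}) to $V=\Phi^2u$. The right side is bounded by $2\pi\|\mu\|+C\int_{\partial W}u\,ds$, while
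$$
\Delta V=2u|\nabla\Phi|^2+4\Phi\,\nabla\Phi\cdot\nabla u.
$$
Consequently, $\mathcal E\le C+2\int_W|\nabla\Phi||\nabla u|\,y\,dA$. On $W\setminus E$, the function $y|\nabla u|$ is bounded, so this part of the integral is $O(\int|\nabla\Phi|\,dA)=O(1)$. On $W\cap E$, Lemma \ref{sawtooth}(b) gives
$$
\int_{W\cap E}|\nabla\Phi||\nabla u|\,y\,dA\le\mathcal E^{1/2}\biggl(\int_{W\cap E}\frac{|\nabla u|^2}u\,y\,dA\biggr)^{1/2}\le C\mathcal E^{1/2}.
$$
Thus $\mathcal E\le C+C\mathcal E^{1/2}$, which proves (\ref{eq:key}).

\medskip

{\em Step 2.} Suppose that $Y$ has compact support. By (\ref{eq:key}), the functional
$$
L(\Phi)=\frac1\pi\int Y\cdot\nabla\Phi\ y\,dA
$$
satisfies $|L(\Phi)|\le C\|Y\|_u\|\Phi\|_*$. The map $\Phi\mapsto(\Phi|_{\partial\D},\nabla\Phi)$ is an isometry into $C(\partial\D)\oplus L^1(\D,\mathbb R^2)$. By the Hahn--Banach theorem, there are a measure $\tau$ and a bounded field $Z$ with
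$$
L(\Phi)=\int\Phi\,d\tau+\int Z\cdot\nabla\Phi\,dA, \qquad \|\tau\|+\|Z\|_\infty\le C\|Y\|_u.
$$
Taking $\Phi=p_a$ and using (P2), we find that $v=\PP Y$ equals $P_\tau+b_0$, where $b_0(0)=0$ and $\|b_0\|_\B\le C\|Y\|_u$. To replace $\tau$ by a function, write
$$
v(a)=\bigl[P_\tau(ra)+v(a)-v(ra)\bigr]+b_0(ra).
$$
By (P4), $v(a)-v(ra)\to0$ uniformly on $\overline\D$ as $r\to1$. For $r$ close to $1$, we obtain
\begin{equation}
\label{eq:compact-piece}
\PP Y=P_\varphi+b, \qquad b(0)=0, \qquad \|\varphi\|_1+\|b\|_\B\le C\|Y\|_u.
\end{equation}

{\em Step 3.} In general, cut the disk along circles which tend rapidly to $\partial\D$, so that $Y=\sum_{n\ge0}Y_n$ with compactly supported $Y_n$ and $\|Y_n\|_u\le2^{-n}\eps/C$ for $n\ge1$. Apply (P4) to $Y_0$ and (\ref{eq:compact-piece}) to the other terms, and sum.
\end{proof}

\section{Gluing quasiconformal extensions}

We now assemble the local extensions of $g$ into one quasiconformal map. As is customary in Teichm\"uller theory, we use a canonical extension to select Beltrami coefficients continuously.

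\begin{lemma}
\label{gluing}
For every $k<1$, there is a $k'<1$ with the following property. Given $\eps>0$, there exist $R\ge1$ and $r_0<1$ such that for any locally univalent $g$ on $\D$ and any Borel set $W\subset\D$, one can find $f\in\QQ_{k'}$ which satisfies, for $r_0<|z|<1$:

{\em (a)} $D\log|f'|(z)\le\eps$ if $B(z,R)\cap W=\emptyset$.

{\em (b)} $D\log|f'/g'|(z)\le\eps$ if $B(z,R)\subset W$ and $z\notin E_{k,R}(g)$.
\end{lemma}

\begin{proof}
{\em Step 1.} For $\zeta=x+iy\in\HH$ and a map $\psi$ conformal near $\zeta$, define the rescaling
$$
\psi_\zeta(w)=\frac{\psi(x+yw)-\psi(\zeta)}{y\,\psi'(\zeta)}.
$$
Then $(\psi_\zeta)_w=\psi_{x+yw}$. Let $\mathcal K\subset\Hol(\HH)$ consist of the restrictions of $k$-quasiconformal homeomorphisms $\psi$ of $\C$ which are conformal on $\HH$ and have $\psi(i)=0$, $\psi'(i)=1$. This family is compact and invariant under rescaling.

For $\psi\in\mathcal K$, let $\psi^*$ map the lower half-plane conformally onto $\C\setminus\overline{\psi(\HH)}$, fixing $\infty$. The homeomorphism $\gamma=(\psi^*)^{-1}\circ\psi$ of $\mathbb R$ is quasisymmetric, with a constant depending only on $k$. It is unique if we normalize $\psi^*$ so that $\gamma$ fixes $0$ and $1$. By the compactness of normalized quasiconformal maps, it depends continuously on $\psi$.

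Let $\widehat\gamma$ be the Beurling--Ahlfors extension \cite{BA} of $\gamma$ to the lower half-plane. Then $\psi^*\circ\widehat\gamma$ extends $\psi$ to a $k'$-quasiconformal homeomorphism $\widehat\psi$ of $\C$, where $k'=k'(k)$. Let $\Theta(\psi)$ be its Beltrami coefficient at $-i$. The explicit formula for $\widehat\gamma$ shows that $\Theta$ is continuous on $\mathcal K$. As the extension commutes with increasing affine maps,
\begin{equation}
\label{eq:equivariance}
\text{the Beltrami coefficient of $\widehat\psi$ at $\overline w$ is } \Theta(\psi_w), \qquad w\in\HH.
\end{equation}
By Tietze's theorem, $\Theta$ extends continuously to $\Hol(\HH)$ with $|\Theta|\le k'$.

\medskip

{\em Step 2.} Set $G(\zeta)=g(e^{i\zeta})$. Define $\kappa=0$ on $\HH$ and
$$
\kappa(\overline\zeta)=1_W(e^{i\zeta})\,\Theta(G_\zeta), \qquad \zeta\in\HH.
$$
Since $\kappa$ is $2\pi$-periodic, the measurable Riemann mapping theorem gives an $f\in\QQ_{k'}$ such that $F(\zeta)=f(e^{i\zeta})$ has Beltrami coefficient $\kappa$. For $z=e^{i\zeta}$,
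\begin{equation}
\label{eq:second-derivative}
(F_\zeta)''(i)=iy\bigl(1+zf''(z)/f'(z)\bigr),
\end{equation}
and the same formula relates $G$ to $g$.

\medskip

{\em Step 3.} If no $R$ and $r_0$ work, there are $g_n$, $W_n$, $R_n\to\infty$ and $z_n=e^{i\zeta_n}$ with $y_n\to0$ for which (a) or (b) fails. We pass to subsequences freely.

Suppose that $\Psi_n$ are $k_1$-quasiconformal homeomorphisms of $\C$, conformal on $B(z_n,R_n)$. The rescalings of $e^{i\zeta}$ at $\zeta_n$ converge to $w-i$. Hence the rescalings of $\Psi_n(e^{i\zeta})$ at $\zeta_n$ subconverge, locally uniformly in $\C$, to a normalized $k_1$-quasiconformal homeomorphism of $\C$ which is conformal on $\HH$. In particular, $(F_n)_{\zeta_n}$ converges to such a map $F_\infty$. Recall that if the Beltrami coefficients converge pointwise, then their limit is the Beltrami coefficient of $F_\infty$.

In case (a), the coefficients tend to $0$, so $F_\infty$ is affine. By (\ref{eq:second-derivative}), $D\log|f_n'|(z_n)\to0$, a contradiction.

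In case (b), we apply the above observation to the extensions of $g_n|_{B(z_n,R_n)}$. It shows that $(G_n)_{\zeta_n}$ converges in $\Hol(\HH)$ to some $\psi\in\mathcal K$. For fixed $w\in\HH$ and large $n$, the Beltrami coefficient of $(F_n)_{\zeta_n}$ at $\overline w$ is $\Theta\bigl(((G_n)_{\zeta_n})_w\bigr)$, which tends to $\Theta(\psi_w)$. By (\ref{eq:equivariance}) and the normalization, $F_\infty=\widehat\psi$. Now (\ref{eq:second-derivative}) gives $D\log|f_n'/g_n'|(z_n)\to0$, again a contradiction.
\end{proof}

\section{Prescribing singular parts}
\label{sec:prescribing}

\begin{proof}[Proof of Theorem \ref{thm:quasidisk}: Sufficiency]
{\em Step 0.} Let $k'$ be given by Lemma \ref{gluing}. Choose $\eps>0$ with $(C_0+1)\eps<\eps_0(k')$, and take the corresponding $R$ and $r_0$. These numbers depend only on $k$. We assume that $E_{k,R}(g)$ is negligible.

\medskip

{\em Step 1.} If $z\notin E_{k,R}(g)$, then $g$ is injective on $B(z,1)$. By Koebe's theorem, $DP_\mu(z)\le C_1$ for an absolute constant $C_1$. On $E_{k,R}(g)$, we use (\ref{eq:product-rule}) in the form
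\begin{equation}
\label{eq:signed}
DP_\mu\le Du+uD(P_\mu/u).
\end{equation}
It follows that $(DP_\mu-C_1)_+/u\in L^2(\xi)$ a.e., so $\beta_\mu\le C_1$ a.e.~by Corollary \ref{transfer}(ii). By Lemma \ref{thickening} with $h=u$, the set
$$
E=E_{k,R}(g)\cup\{Du>C_1+1\}
$$
is negligible. Let $W$ be given by Lemma \ref{sawtooth}, and let $f_1\in\QQ_{k'}$ be the map which Lemma \ref{gluing} associates to $g$ and $W$.

\medskip

{\em Step 2.} Set $v=-\log|f_1'|$ and $Y=\nabla v-1_W\nabla P_\mu$. Let $T$ be the union of $\{|z|\le r_0\}$ and the hyperbolic $R$-neighbourhood of $\partial W$. Write $Y=Y_1+Y_2+Y_3$, where $Y_1$ is the restriction of $Y$ to $T$ and $Y_2$ is its restriction to $(W\cap E)\setminus T$.

We have $(1-|z|^2)|Y|\le6+2u$, and $u\ge1$ on $\partial W$. By Harnack's inequality, the integral of $|Y|$ over the $R$-neighbourhood of an edge or half-edge in $\partial W$ is at most $C(R)$ times the integral of $u\,ds$ along it. Thus $\int|Y_1|\,dA<\infty$, and (P3) applies to $Y_1$.

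By (\ref{eq:signed}), on $W$ we have
$$
|Y|\le\frac{6+Du}{1-|z|^2}+u\,|\nabla(P_\mu/u)|.
$$
Lemma \ref{sawtooth}(b) and (\ref{eq:quotient-energy}) show that $\|Y_2\|_u<\infty$, so Lemma \ref{correction} applies to $Y_2$.

If $z\notin T$, then $B(z,R)$ is either contained in $W$ or disjoint from it. As $P_\mu=-\log|g'|$, Lemma \ref{gluing} gives $(1-|z|^2)|Y_3|\le\eps$. By (P2), $\|\PP Y_3\|_\B\le C_0\eps$.

\medskip

{\em Step 3.} By (P1) and Lemma \ref{reproduce},
$$
v=v(0)+\PP(1_W\nabla P_\mu)+\PP Y_1+\PP Y_2+\PP Y_3=P_\mu+P_\varphi+b,
$$
where $\varphi\in L^1(m)$ and $\|b\|_\B\le(C_0+1)\eps<\eps_0(k')$. Let $f$ be holomorphic with $|f'|=|f_1'|e^b$. By Lemma \ref{stability}(i), it maps $\D$ conformally onto a quasidisk. Since $-\log|f'|=P_\mu+P_\varphi$, we have $f'\in\mathcal N$ and $\sigma(f')=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:beta}: Sufficiency]
Let $\|\beta_\mu\|_\infty<k<1$ and $R>0$. By Lemma \ref{thickening}, for $z$ outside a negligible set, $D\log|g'|=DP_\mu\le k$ on $B(z,R)$. Let $A$ be a complex affine map of $\D$ onto this ball. By the Schwarz--Pick lemma, $g\circ A$ satisfies Becker's condition with constant $k$, so $z\notin E_{k,R}(g)$. Theorem \ref{thm:quasidisk} now gives (ii).

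If $\|\beta_\mu\|_\infty<M<\infty$, then $\mu/M=\sigma(f')$ by (ii). The Bloch function $-M\log|f'|$ is the Poisson extension of a Zygmund measure with singular part $\mu$. This completes the proof of (iii).
\end{proof}

Corollary \ref{cor:ideal} follows from Theorem \ref{thm:beta} and Corollary \ref{transfer}(iii).

\section{Rectifiable curves}
\label{sec:rectifiable}

To make the derivative bounded, we stop $-\log|f'|$ on a Lipschitz graph of small slope.

\begin{lemma}
\label{stopping}
Let $v=P_\nu$ with $\|v\|_\B\le6$, and let $0<\eta<1/4$. Suppose that $K\ne\emptyset$ is compact, $m(K)=0$, and $v$ is bounded below on $\bigcup_{\xi\in K}\Gamma_{1/\eta}(\xi)$. Let $d$ be the arc distance to $K$ and $r=e^{-\eta d}$. Then
$$
\widetilde\nu=\nu|_K+v(r(\xi)\xi)\,dm(\xi)
$$
is a finite measure. For every $\xi\in\partial\D$ and $z\in[0,\xi)$,
$$
|P_{\widetilde\nu}(a)-v(r(\xi)a)|\le C(R)\sqrt\eta\,\log(1/\eta), \qquad a\in B(z,R),
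$$
where $C(R)$ depends only on $R$.
\end{lemma}

\begin{proof}
{\em Step 1.} We work in the coordinates $(x,y)$ and lift measures periodically to $\mathbb R$, so that $m$ becomes $dx$. Set $\theta=\eta d$ and $\rho=yv_y$. Then $|\rho|$, $y|\nabla\rho|$ and $y|\nabla v|$ are bounded by absolute constants.

Since $v=O(\log(1/y))$, the measure $\nu$ has no atoms. Let $N(x)$ be its distribution function, which is linear plus periodic, and let $N(x,y)$ be the harmonic extension of $N$. Put $M=N-yN_y$. This function is continuous up to the real line, where it equals $N$, and
$$
M_x=v-\rho, \qquad M_y=yv_x=O(1).
$$

The function $M(x,\theta(x))$ agrees with $N$ on $K$. On a complementary interval $J$, its derivative is $(v-\rho)(x,\theta(x))+O(\eta)$, which is bounded below independently of $J$. Its variation on $J$ is therefore at most $|\nu|(J)+C'|J|$. Summing over $J$, we see that $M(x,\theta(x))-N(x)$ has locally bounded variation and that its derivative does not charge $K$. Consequently, $\widetilde\nu$ is finite and
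\begin{equation}
\label{eq:stopped}
\widetilde\nu=d\bigl[M(x,\theta(x))\bigr]+\bigl(\rho(x,\theta(x))+O(\eta)\bigr)\,dx.
\end{equation}

{\em Step 2.} Let $\xi=e^{ix_0}$, $\theta_0=\theta(x_0)$ and $\eta^*=\sqrt\eta\log(1/\eta)$. Let $\nu_0=v(x,\theta_0)\,dx$. If $\theta_0=0$, we set $\nu_0=\nu$ and $\rho(x,0)=0$. We claim that
\begin{equation}
\label{eq:stopped-close}
|\widetilde\nu(J)-\nu_0(J)|\le C\eta^*|J|
\end{equation}
for every interval $J$ with an endpoint at $x_0$. On $J$, we have $M(x,\theta(x))=M(x,\theta_0)+O(\eta|J|)$. By (\ref{eq:stopped}),
$$
\widetilde\nu(J)-\nu_0(J)=\int_J\bigl(\rho(x,\theta(x))-\rho(x,\theta_0)\bigr)\,dx+O(\eta|J|).
$$
If $|J|\le\sqrt\eta\,d(x_0)$, then $|\theta-\theta_0|\le\sqrt\eta\,\theta_0$ on $J$, and the integrand is $O(\sqrt\eta)$.

Suppose instead that $|J|>\sqrt\eta\,d(x_0)$. The conjugate of $v$ is a Bloch function, so the Cauchy--Riemann equations give
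\begin{equation}
\label{eq:conjugate}
\biggl|\int_I\rho(x,y)\,dx\biggr|\le Cy\log\bigl(2+|I|/y\bigr)
\end{equation}
for any interval $I$. As $\theta_0<\sqrt\eta\,|J|$, we get $\int_J\rho(x,\theta_0)\,dx=O(\eta^*|J|)$.

Next, partition the complement of $K$ into intervals of the form $J'=[x',x'+\sqrt\eta\,d(x'))$. On $J'$, we have $\rho(x,\theta(x))=\rho(x,\theta(x'))+O(\sqrt\eta)$ as before. By (\ref{eq:conjugate}), the integral of $\rho(x,\theta(x))$ over any subinterval of $J'$ is $O(\eta^*|J'|)$. Any $J'$ which meets $J$ has length at most $2\sqrt\eta\,(d(x_0)+|J|)\le3|J|$, so these intervals have total length at most $7|J|$. This proves (\ref{eq:stopped-close}).

\medskip

{\em Step 3.} Integrating by parts against the Poisson kernel of $\HH$, we deduce from (\ref{eq:stopped-close}) that
$$
|P_{\widetilde\nu}(x,y)-v(x,y+\theta_0)|\le C\eta^*\bigl(1+|x-x_0|/y\bigr).
$$
On $B(z,R)$, the ratio $|x-x_0|/y$ is at most $C(R)$ if we choose $x$ within $\pi$ of $x_0$.
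\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rectifiable}]
We may assume that $\mu\ne0$. Suppose that $f\in\QQ_{k_0}$. Fix $k\in(k_0,1)$, and choose $k',\eps,R,r_0$ as in Step 0 of Section \ref{sec:prescribing}. Let $\eta>0$ be small in terms of these numbers.

By Lemma \ref{quotient}, $v=-\log|f'|$ tends to $+\infty$ non-tangentially $\mu$-a.e. Hence there is a compact set $K$ with $\mu(\partial\D\setminus K)<\delta$ which satisfies the assumptions of Lemma \ref{stopping}. The resulting measure $\widetilde\nu$ has singular part $\mu|_K\ge0$, and its density is bounded below. Thus $S_{\widetilde\nu}\in H^\infty$. Let $g$ be a primitive of $S_{\widetilde\nu}$.

Fix $z\in[0,\xi)$ and write $r=r(\xi)$. The map $f_r(a)=f(ra)/r$ belongs to $\QQ_{k_0}$. By Lemma \ref{stopping}, the harmonic function $\log|g'/f_r'|$ is small on $B(z,R+1)$, so $D\log|g'/f_r'|$ is small on $B(z,R)$. These bounds tend to $0$ with $\eta$, independently of $z$ and $K$. By Lemma \ref{stability}(ii), $E_{k,R}(g)=\emptyset$ if $\eta$ was chosen small enough.

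Lemma \ref{gluing} with $W=\D$ gives an $f_1\in\QQ_{k'}$ for which $q=\log|g'/f_1'|$ satisfies $Dq\le\eps$ on $\{|z|>r_0\}$. By (P1), (P2) and (P4), $q=q_0+b$, where $q_0$ is a bounded harmonic function and $\|b\|_\B\le C_0\eps$. Define $f_K$ by
$$
|f_K'|=|f_1'|e^b=|S_{\widetilde\nu}|e^{-q_0}.
$$
By Lemma \ref{stability}(i), this map has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smirnov}]
The implication (a) $\Rightarrow$ (b) is trivial, and (b) $\Rightarrow$ (c) follows from Koebe's theorem. If (c) holds, the density of $\nu$ with respect to $\mu$ is non-zero $\mu$-a.e., and Corollary \ref{transfer}(ii) gives (d).

Assume (d). By Corollary \ref{transfer}(iii), the measure $\mu'=\mu/(2+2\beta_\mu)$ has $\|\beta_{\mu'}\|_\infty\le1/2$. Theorems \ref{thm:beta} and \ref{thm:rectifiable} give compact sets $K_j$ whose union carries $\mu'$, and conformal maps $f_j$ with $\sigma(f_j')=\mu'|_{K_j}$ and, after scaling, $|f_j'|\le1$. Write $-\log|f_j'|=P_{\nu_j}$ with $\nu_j\ge0$. Choose $c_j>0$ such that $\sum c_j<1/6$ and $\nu=\sum c_j\nu_j$ is finite.

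Then $\|P_\nu\|_\B<1$, so a primitive $f$ of $S_\nu$ maps $\D$ conformally onto a quasidisk by Becker's theorem. The boundary is rectifiable since $|f'|\le1$. The measure $\sigma(f')=\sum c_j\mu'|_{K_j}$ has the same null sets as $\mu$.
\end{proof}

\begin{remark}
If $f'\in H^1$, then its outer factor is $O(1/(1-|z|))$, while $|f'(z)|\gtrsim1-|z|$ by the distortion theorem. Hence
$$
P_{\sigma(f')}(z)\le2\log\frac1{1-|z|}+C.
$$
Let $\mu$ be the Riesz product (\ref{eq:riesz}) with $c=1$. Choose disjoint arcs $I_j$ with $\mu(I_j)>0$ and $|I_j|\le2^{-j}$, and put $\tau=\sum|I_j|^{1/2}\mu|_{I_j}/\mu(I_j)$. By Corollary \ref{transfer}(iii) and Theorem \ref{thm:riesz}, $\beta_\tau=0$ a.e. Every positive multiple of $\tau$ therefore comes from a quasidisk. None satisfies the above bound, so none comes from a rectifiable curve.
\end{remark}

\appendix

\section{Riesz products}
\label{sec:riesz}

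\begin{theorem}
\label{thm:riesz}
Let $\mu=\mu_c$ be given by (\ref{eq:riesz}). At $\mu$-a.e.~point, $\beta_\mu=0$ if $c<\sqrt2$, and $\beta_\mu=\infty$ if $c>\sqrt2$.
\end{theorem}

The dichotomy stated in the introduction follows from this theorem, Theorem \ref{thm:beta}(ii) and Corollary \ref{transfer}(ii).

\begin{proof}
{\em Step 1.} Let $\Pi_n$ be the $n$-th partial product. We have
$$
\log(1+a\cos t)=a\Bigl(\cos t-\frac a2\Bigr)+\frac{a^2}4-\frac{a^2}4\cos2t+O(a^3).
$$
By a theorem of Peyri\`ere \cite{peyriere}, $\sum c_n(\cos\lambda_nx-a_n/2)$ converges $\mu$-a.e.~whenever $\sum c_n^2<\infty$. Take $c_n=a_n/\log(n+1)$. By Kronecker's lemma, the first terms contribute $o(\log n)$ to $\log\Pi_n$.

The positive frequencies of $\mu$ lie in $\bigcup(\frac23\lambda_n,\frac43\lambda_n)$, so the functions $\cos2\lambda_nx$ are orthogonal in $L^2(\mu)$. Since they are bounded, their Ces\`aro means tend to $0$ a.e. The third terms thus also contribute $o(\log n)$. For $\mu$-a.e.~$x_0$, we conclude that
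$$
b_n:=a_n\Pi_{n-1}(x_0)=n^{c^2/4-1/2+o(1)}.
$$
For every $x_0$, the ratios $b_{n+1}/b_n$ lie in $[1/3,3]$ and tend to $1$.

\medskip

{\em Step 2.} In the coordinate $\zeta=x+iy$, we have $u=\re H$, where
$$
H=1+\sum_n h_n, \qquad h_n(\zeta)=a_ne^{i\lambda_n\zeta}\Pi_{n-1}(\zeta),
$$
and $Du\asymp y|H'|$ for $y<1$. As $a_j\le1/2$, both $|1+a_j\cos\lambda_j\zeta|$ and $|a_j\sin\lambda_j\zeta|$ are at most $e^{\lambda_jy}(1+a_j\cos\lambda_jx)$. Replacing $x_0$ by $x$ multiplies the $j$-th factor by at most $\min(3,1+\lambda_j|x-x_0|)$, so that
$$
\Pi_{n-1}(x)\le C(1+\lambda_n|x-x_0|)\,\Pi_{n-1}(x_0).
$$
Since $\sum_{j<n}\lambda_j\le\lambda_n/3$, we obtain
\begin{equation}
\label{eq:riesz-bound}
|h_n(\zeta)|+|h_n'(\zeta)|/\lambda_n\le C_\alpha\,b_n\,e^{-\lambda_ny/2}, \qquad |x-x_0|\le\alpha y.
\end{equation}
If $c<\sqrt2$, then $b_n\to0$. Hence $Du\lesssim\sum b_n\lambda_ny\,e^{-\lambda_ny/2}\to0$ in every Stolz angle, and $\beta_\mu=0$.

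\medskip

{\em Step 3.} Suppose that $b_n\to\infty$, and consider
$$
\phi_n(w)=\frac{H'(x_0+w/\lambda_n)}{\lambda_nb_n}, \qquad w\in\HH.
$$
Any subsequence has a further subsequence along which $\lambda_{n+j}/\lambda_n\to t_j\in[0,\infty]$ and $e^{i\lambda_{n+j}x_0}\to\omega_j$ for each $j\in\mathbb Z$. Since $a_n\to0$, we have $\Pi_{n-1}(\zeta)/\Pi_{n-1}(x_0)\to1$ for $|\zeta-x_0|=O(1/\lambda_n)$. By (\ref{eq:riesz-bound}) and dominated convergence,
$$
\phi_n(w)\to\sum_{0<t_j<\infty}i\,t_j\,\omega_j\,e^{it_jw}
$$
locally uniformly. The frequencies in this sum are distinct and $t_0=1$, so the limit is not identically zero.

Consider the disjoint rectangles $Q_n=x_0+\lambda_n^{-1}([-1,1]\times[1,2])$. By the above, for any fixed $t$ and all large $n$,
$$
\int_{Q_n}(Du-t)_+^2\,d\Lambda\gtrsim b_n^2.
$$
On the other hand, $\Pi_{n-1}(x_0)=1+\sum_{j<n}\re h_j(x_0)$, so (\ref{eq:riesz-bound}) gives $u(x_0+i/\lambda_n)=\Pi_{n-1}(x_0)+O(b_n)$. Thus $u\lesssim b_n/a_n$ on $Q_n$, and $Q_n$ contributes at least a constant times $a_n^2$ to (\ref{eq:beta}). As $\sum a_n^2=\infty$, we have $\beta_\mu(e^{ix_0})=\infty$.
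\end{proof}

Step 3 applies at $x_0=0$ for every $c>0$. Hence $P_{\mu_c}$ is never a Bloch function, as claimed in the introduction.

\begin{thebibliography}{99}

\bibitem{AAN} A.~B.~Aleksandrov, J.~M.~Anderson, A.~Nicolau, {\em Inner functions, Bloch spaces and symmetric measures}, Proc. London Math. Soc. 79 (1999), 318--352.

\bibitem{AIM} K.~Astala, T.~Iwaniec, G.~Martin, {\em Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.

\bibitem{becker} J.~Becker, {\em L\"ownersche Differentialgleichung und quasikonform fortsetzbare schlichte Funktionen}, J. Reine Angew. Math. 255 (1972), 23--43.

\bibitem{BA} A.~Beurling, L.~Ahlfors, {\em The boundary correspondence under quasiconformal mappings}, Acta Math. 96 (1956), 125--142.

\bibitem{doob} J.~L.~Doob, {\em A relativized Fatou theorem}, Proc. Nat. Acad. Sci. USA 45 (1959), 215--222.

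\bibitem{duren} P.~L.~Duren, {\em Smirnov domains}, J. Soviet Math. 63 (1993), 167--170.

\bibitem{DSS} P.~L.~Duren, H.~S.~Shapiro, A.~L.~Shields, {\em Singular measures and domains not of Smirnov type}, Duke Math. J. 33 (1966), 247--254.

\bibitem{GZ} P.~Ghatage, D.~Zheng, {\em Analytic functions of bounded mean oscillation and the Bloch space}, Integral Equations Operator Theory 17 (1993), 501--515.

\bibitem{GN} M.~J.~Gonz\'alez, A.~Nicolau, {\em Multiplicative square functions}, Rev. Mat. Iberoamericana 20 (2004), 673--736.

\bibitem{ivrii} O.~Ivrii, {\em Prescribing inner parts of derivatives of inner functions}, J. Anal. Math. 139 (2019), 495--519.

\bibitem{ivrii2} O.~Ivrii, {\em Critical structures of inner functions II}, arXiv:2609.08809.

\bibitem{IK} O.~Ivrii, U.~Kreitner, {\em Critical values of inner functions}, arXiv:2212.14818.

\bibitem{JS} P.~W.~Jones, S.~K.~Smirnov, {\em On V.~I.~Smirnov domains}, Ann. Acad. Sci. Fenn. Math. 24 (1999), 105--108.

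\bibitem{KLS} Yu.~M.~Kabanov, R.~Sh.~Liptser, A.~N.~Shiryaev, {\em On the question of absolute continuity and singularity of probability measures}, Math. USSR Sb. 33 (1977), 203--221.

\bibitem{kahane} J.-P.~Kahane, {\em Trois notes sur les ensembles parfaits lin\'eaires}, Enseign. Math. 15 (1969), 185--192.

\bibitem{KL} M.~V.~Keldysh, M.~A.~Lavrentiev, {\em Sur la repr\'esentation conforme des domaines limit\'es par des courbes rectifiables}, Ann. Sci. \'Ecole Norm. Sup. 54 (1937), 1--38.

\bibitem{makarov} N.~G.~Makarov, {\em Smooth measures and the law of the iterated logarithm}, Math. USSR Izv. 34 (1990), 455--463.

\bibitem{MS} O.~Martio, J.~Sarvas, {\em Injectivity theorems in plane and space}, Ann. Acad. Sci. Fenn. Ser. A I Math. 4 (1979), 383--401.

\bibitem{NS} A.~Nicolau, O.~Soler i Gibert, {\em Approximation in the Zygmund class}, arXiv:1809.11126.

\bibitem{peyriere} J.~Peyri\`ere, {\em Almost everywhere convergence of lacunary trigonometric series with respect to Riesz products}, J. Austral. Math. Soc. Ser. A 48 (1990), 376--383.

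\bibitem{piranian} G.~Piranian, {\em Two monotonic, singular, uniformly almost smooth functions}, Duke Math. J. 33 (1966), 255--262.

\end{thebibliography}

\end{document}
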